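\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sps}{\Sigma\Pi\Sigma}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{\sc A Short Proof of the Rank Bound for Depth-3 Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof that a simple and minimal depth-$3$ identity of top fanin $k$ and degree $d$, over any field, has rank at most $(k-1)(k-2)(\log_2 d+2)$. This implies the $O(k^3\log d)$ bound of Saxena and Seshadhri (2008). It also recovers their later $O(k^2\log d)$ bound, without Chinese remaindering or Sylvester--Gallai theorems.

The main simplification is to add up all the terms that have the same factors outside a given subspace, and to treat each sum as a single term. After this step, the only algebra needed is to set one linear form to zero at a time.
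\end{abstract}

\section{Introduction}

Polynomial identity testing asks whether a given arithmetic circuit computes the zero polynomial. Random evaluation solves the problem \cite{Sch80,Zip79}, while an efficient deterministic solution would imply circuit lower bounds \cite{KI04}. For depth-$3$ circuits of bounded top fanin, the first deterministic tests came from a structural discovery of Dvir and Shpilka \cite{DS06}: apart from degenerate cases, an identity involves only a few independent linear forms. This paper is about the proof of that statement.

Fix a field $\FF$. A \emph{$\sps(k,d)$ circuit} is a sum
\[
C=T_1+\cdots+T_k
\]
in which each $T_i$ is a product of $d\ge1$ nonzero linear forms over $\FF$. (Affine factors and unequal degrees reduce to this case by homogenization.) We call $C$ an \emph{identity} if the sum is the zero polynomial. The following notions come from \cite{DS06}.

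\begin{definition}
{\bf [Simple]} No linear form divides every term of $C$.

{\bf [Minimal]} No nonempty proper subset of the terms of $C$ sums to zero.

{\bf [Rank]} The rank of $C$ is the dimension of the span of the linear forms occurring in its terms.
\end{definition}

Dvir and Shpilka bounded the rank of a simple, minimal identity by $2^{O(k^2)}(\log d)^{k-2}$. Saxena and Seshadhri \cite{SS08} lowered this to $O(k^3\log d)$ and, extending an example of Kayal and Saxena \cite{KS07}, gave identities of rank $\Omega(k\log d)$ over $\FF_2$. Their upper bound rests on ordered ideal matchings, their scaling factors, and a separate analysis of three types of matchings. In \cite{SS13} they reached $3k^2\log_2(2d)$, which is the best bound we know of for arbitrary fields. That proof builds a ``nucleus'' of the identity using a Chinese remainder theorem for ideals, and then applies a high-dimensional Sylvester--Gallai theorem. We prove the following from scratch.

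\begin{theorem}[Main Theorem]\label{thm-main}
Over any field, a simple and minimal $\sps(k,d)$ identity has rank at most
\[
(k-1)(k-2)\bigl(\lfloor\log_2 d\rfloor+2\bigr).
\]
\end{theorem}

The closest earlier proof is that of \cite{SS08}. We take from it the notion of a matching, the plan of growing a subspace in rounds, and the doubling principle. Our Lemma~\ref{lem-double} is a variant of the key lemma in Section~3.3 of that paper, which in turn goes back to \cite{DS06}. Lowering the fanin by reducing modulo a form is also an idea of \cite{DS06,SS08}.

Two steps make our proof shorter. First, we merge terms before reducing (Lemma~\ref{lem-round}). The merged terms are generalized multiplication gates of the kind studied by Karnin and Shpilka \cite{KSh11}. Merging ensures that every round produces a useful matching, so there are no types to distinguish and no constants to track. Second, we sort the matchings into $O(\log d)$ bins, much as edges are sorted into forests in the connectivity certificates of Nagamochi and Ibaraki \cite{NI92}. This saves a factor of $k$ over the pigeonhole count.

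\subsection{Consequences}

Through the reduction of \cite{KSh11}, Theorem~\ref{thm-main} gives a shorter route to the known black-box test running in time $\mathrm{poly}(n,d^{k^2\log d})$ on $n$-variate circuits \cite{SS13}. A faster test, which avoids rank bounds, is given in \cite{SS12}.

Saxena and Seshadhri \cite{SS08} also bounded the rank of the linear factors of a nonzero circuit by $O(k^3\log d)$. Our argument covers this as well.

\begin{theorem}\label{thm-factors}
The linear factors of a nonzero polynomial computed by a simple and minimal $\sps(k,d)$ circuit span a space of dimension at most $(k-1)^2(\lfloor\log_2 d\rfloor+2)$.
\end{theorem}

\subsection{Organization}

Sections~\ref{sec-prelim} and~\ref{sec-intuition} give the notation and the plan. Section~\ref{sec-match} defines matchings, Section~\ref{sec-find} finds them, and Section~\ref{sec-count} counts them to prove Theorem~\ref{thm-main}. Theorem~\ref{thm-factors} is proved in Section~\ref{sec-factors}.

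\section{Rank Bound}

\subsection{Preliminaries}\label{sec-prelim}

Let $V$ be the space of linear forms in $x_1,\dots,x_n$. For a subspace $W\subseteq V$, let $\FF[W]$ be the ring of polynomials in the forms of $W$. A \emph{term} is a nonzero constant times a product, possibly empty, of nonzero linear forms. The \emph{factors} of a term are these forms. They are counted with multiplicity, and are unique up to scalars.

\subsection{Intuition}\label{sec-intuition}

We enlarge a subspace $W$ until it contains every form of $C$, and at each stage we ignore the factors already in $W$. A round finds two terms that differ outside $W$, and at most $k-2$ new forms modulo which the two terms agree. We add these forms to $W$.

If two terms agree modulo $r$ independent subspaces but still differ, then they have at least $2^r$ factors between them. So each pair of terms is found only $O(\log d)$ times. With $\binom k2$ pairs, this already gives rank $O(k^3\log d)$. Agreement is transitive, and using this brings the number of rounds down to $O(k\log d)$.

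\subsection{Matchings Outside a Subspace}\label{sec-match}

\begin{definition}
{\bf [Matched terms]} Let $K\subseteq W$ be subspaces of $V$. Given a term, discard its factors in $W$, reduce the other factors modulo $K$, and regard them up to nonzero scalars. We write $f\sim_{K,W}g$ if the terms $f$ and $g$ give the same multiset.
\end{definition}

This is an equivalence relation. It holds exactly when some bijection $\pi$, from the factors of $f$ outside $W$ to the factors of $g$ outside $W$, satisfies $\pi(\ell)\in\FF^*\ell+K$ for all $\ell$. In particular, $f\sim_{0,W}g$ says that each form outside $W$ divides $f$ and $g$ to the same power.

\begin{fact}\label{fac-mono}
Suppose $K\subseteq K'\subseteq W'$ and $K\subseteq W\subseteq W'$. If $f\sim_{K,W}g$, then $f\sim_{K',W'}g$.
\end{fact}

\begin{proof}
Since $K\subseteq W'$, we have $\ell\in W'$ if and only if $\pi(\ell)\in W'$. So $\pi$ restricts to a bijection between the factors outside $W'$.
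\end{proof}

The next lemma is the source of the logarithm.

\begin{lemma}\label{lem-double}
Let $K_1,\dots,K_r$ be subspaces of $W$ whose sum is direct. Let $f,g$ be terms of degree at most $d$, where $2d<2^r$. If $f\sim_{K_t,W}g$ for every $t$, then $f\sim_{0,W}g$.
\end{lemma}

\begin{proof}
Deleting factors in $W$ and cancelling common factors affects none of these relations. So assume that $f$ and $g$ are coprime and have no factors in $W$. We must show that both are constant. Suppose instead that $fg$ has a factor $p$, and put
\[
S=\{w\in K_1\oplus\cdots\oplus K_r \;:\; p+w \text{ divides } fg\}.
\]
Then $0\in S$. As $p\notin W$, no two of the forms $p+w$ are proportional, so $|S|\le 2d$.

Take any $w\in S$ and any $t$, and say that $p+w$ divides $f$. Since $f\sim_{K_t,W}g$, some form $p+w+u$ with $u\in K_t$ divides $g$. By coprimality $u\ne0$. Thus for each point of $S$ and each $t$, another point of $S$ differs from it in the $t$th coordinate alone.

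A nonempty set of $r$-tuples with this property has at least $2^r$ elements. Indeed, the last coordinate takes at least two values, and each value leaves a nonempty set of $(r-1)$-tuples with the same property. Hence $2^r\le|S|\le2d$, a contradiction.
\end{proof}

\subsection{Getting a New Matching}\label{sec-find}

We first show that any linear relation among terms yields a matched pair, even when its coefficients are polynomials in $W$.

\begin{lemma}\label{lem-find}
Suppose $g_1f_1+\cdots+g_mf_m=0$, where $m\ge1$, the $f_a$ are terms, and the $g_a$ are nonzero elements of $\FF[W]$. Then there are indices $a\ne b$ and a subspace $U\subseteq V$ such that
\[
U\cap W=0,\qquad \dim U\le m-2,\qquad f_a\sim_{U,W+U}f_b .
\]
\end{lemma}

\begin{proof}
We use induction on $m$, for all ambient spaces $V$ at once. The case $m=1$ cannot occur, since $g_1f_1\ne0$. Let $m\ge2$. If $f_1\sim_{0,W}f_2$, take $U=0$.

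Otherwise, some form $p\notin W$ divides $f_1$ and $f_2$ to different powers. Choose coordinates so that $V=V'\oplus\FF p$ with $W\subseteq V'$. Let $p^e$ be the largest power of $p$ dividing all the $f_a$. Divide the relation by $p^e$ and set $p=0$. The $g_a$ do not change, and we obtain
\[
\sum_{a\,:\,p^{e+1}\nmid f_a} g_af'_a=0,
\qquad\text{where } f'_a=(f_a/p^e)\big|_{p=0}.
\]
Each $f'_a$ here is a term in $\FF[V']$, and there are between $1$ and $m-1$ summands. By induction there are $a\neq b$ and $U'\subseteq V'$ with $U'\cap W=0$, $\dim U'\le m-3$ and $f'_a\sim_{U',W+U'}f'_b$.

Put $U=U'\oplus\FF p$. Then $\dim U\le m-2$, and $U\cap W=U'\cap W=0$ because $W\subseteq V'$. Setting $p=0$ takes the factors of $f_a$ outside $W+U$ bijectively to the factors of $f'_a$ outside $W+U'$, and changes each by a multiple of $p\in U$. The same holds for $f_b$. Hence $f_a\sim_{U,W+U}f_b$.
\end{proof}

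Applied directly to $C$, this lemma could return two terms that already agree outside $W$. Merging such terms beforehand rules this out. It is the only place where simplicity and minimality are needed.

\begin{lemma}\label{lem-round}
Let $C=T_1+\cdots+T_k$ be a simple and minimal identity, and suppose some form of $C$ lies outside $W$. Then there are indices $i,j$ and a subspace $U$ such that $U\cap W=0$, $\dim U\le k-2$, and
\[
T_i\not\sim_{0,W}T_j,\qquad T_i\sim_{U,W+U}T_j .
\]
\end{lemma}

\begin{proof}
Partition the indices $1,\dots,k$ into classes $A_1,\dots,A_m$ according to the relation $\sim_{0,W}$ on the terms. By simplicity, a form of $C$ outside $W$ divides some terms but not all, so $m\ge2$.

The terms of class $A_a$ have the same factors outside $W$. Let $f_a$ be the product of these factors. Each term of the class is $f_a$ times an element of $\FF[W]$, so
\[
\sum_{i\in A_a}T_i=g_af_a\qquad\text{with } g_a\in\FF[W].
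\]
By minimality $g_a\ne0$. Apply Lemma~\ref{lem-find} to $\sum_a g_af_a=0$ to get $a\ne b$ and $U$, and pick any $i\in A_a$ and $j\in A_b$. The terms $T_i,T_j$ lie in different classes. Their factors outside $W$ are those of $f_a,f_b$, so $T_i\sim_{U,W+U}T_j$.
\end{proof}

\subsection{Counting the Rounds: Proof of Theorem~\ref{thm-main}}\label{sec-count}

Let $r=\lfloor\log_2 d\rfloor+2$, so that $2^r>2d$. We maintain subspaces $K_1,\dots,K_r$ (the bins), all initially zero, together with their direct sum $W$. Let $n_t$ be the number of classes into which $\sim_{K_t,W}$ divides $T_1,\dots,T_k$. As long as some form of $C$ lies outside $W$, perform the following round.
\begin{enumerate}
\item Take $i$, $j$ and $U$ from Lemma~\ref{lem-round}.
\item Choose $t$ with $T_i\not\sim_{K_t,W}T_j$. Such a $t$ exists by Lemma~\ref{lem-double}, because $T_i\not\sim_{0,W}T_j$.
\item Replace $K_t$ by $K_t+U$, and $W$ by $W+U$. The sum remains direct, because $U$ meets the old $W$ only in $0$.
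\end{enumerate}

By Fact~\ref{fac-mono}, terms that were matched in a bin stay matched in that bin, so none of $n_1,\dots,n_r$ increases. By the same fact, $T_i$ and $T_j$ are now matched in bin $t$, so $n_t$ strictly decreases. Since $n_1+\cdots+n_r$ always lies between $r$ and $kr$, there are at most $(k-1)r$ rounds.

Each round raises $\dim W$ by at most $k-2$, and the final $W$ contains every form of $C$. The rank of $C$ is therefore at most $(k-1)(k-2)r$. \qed

\subsection{Linear Factors: Proof of Theorem~\ref{thm-factors}}\label{sec-factors}

Let $C$ compute $P\ne0$, and suppose $P$ has a linear factor $p\notin W$. Merge terms as in Lemma~\ref{lem-round} to write $P=\sum_{a=1}^m g_af_a$. Every $g_a$ is nonzero, by minimality if $m\ge2$ and because $P\ne0$ if $m=1$. By simplicity, $p$ does not divide all the $f_a$.

Write $V=V'\oplus\FF p$ with $W\subseteq V'$, and set $p=0$. This gives a nonempty relation $\sum_{a\,:\,p\nmid f_a}g_af'_a=0$ with at most $k$ summands, where $f'_a=f_a|_{p=0}$. Apply Lemma~\ref{lem-find} in $V'$, and adjoin $p$ to the resulting subspace as in the last paragraph of that lemma's proof. We obtain the conclusion of Lemma~\ref{lem-round}, with $\dim U\le k-1$ in place of $k-2$.

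We can thus run the rounds of Section~\ref{sec-count} until $W$ contains every linear factor of $P$. There are at most $(k-1)r$ rounds, so $\dim W\le(k-1)^2r$. \qed

\section{Concluding Remarks}

A factor of $k$ still separates Theorem~\ref{thm-main} from the $\Omega(k\log d)$ examples, and \cite{SS08} suggests that the examples are the truth. In our proof, a round may spend $k-2$ dimensions to join just two classes in one bin. A way of spending $O(1)$ dimensions per join, on average, would close the gap.

Over the reals, Sylvester--Gallai theorems give rank bounds that do not depend on $d$ \cite{KSa09,SS13}. Our argument treats all fields alike and does not recover those bounds.

\begin{thebibliography}{KSh11}

\bibitem[DS06]{DS06}
Z.~Dvir and A.~Shpilka.
Locally decodable codes with 2 queries and polynomial identity testing for depth 3 circuits.
{\em SIAM J. on Computing}, 36(5):1404--1434, 2006.

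\bibitem[KI04]{KI04}
V.~Kabanets and R.~Impagliazzo.
Derandomizing polynomial identity tests means proving circuit lower bounds.
{\em Computational Complexity}, 13(1):1--46, 2004.

\bibitem[KS07]{KS07}
N.~Kayal and N.~Saxena.
Polynomial identity testing for depth 3 circuits.
{\em Computational Complexity}, 16(2):115--138, 2007.

\bibitem[KSa09]{KSa09}
N.~Kayal and S.~Saraf.
Blackbox polynomial identity testing for depth 3 circuits.
In {\em Proceedings of the 50th FOCS}, 2009.

\bibitem[KSh11]{KSh11}
Z.~Karnin and A.~Shpilka.
Black box polynomial identity testing of generalized depth-3 arithmetic circuits with bounded top fan-in.
{\em Combinatorica}, 31(3):333--364, 2011.

\bibitem[NI92]{NI92}
H.~Nagamochi and T.~Ibaraki.
A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph.
{\em Algorithmica}, 7:583--596, 1992.

\bibitem[Sch80]{Sch80}
J.~T. Schwartz.
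Fast probabilistic algorithms for verification of polynomial identities.
{\em JACM}, 27(4):701--717, 1980.

\bibitem[SS08]{SS08}
N.~Saxena and C.~Seshadhri.
An almost optimal rank bound for depth-3 identities.
arXiv:0811.3161, 2008.

\bibitem[SS12]{SS12}
N.~Saxena and C.~Seshadhri.
Blackbox identity testing for bounded top-fanin depth-3 circuits: The field doesn't matter.
{\em SIAM J. on Computing}, 41(5):1285--1298, 2012. arXiv:1011.3234.

\bibitem[SS13]{SS13}
N.~Saxena and C.~Seshadhri.
From Sylvester--Gallai configurations to rank bounds: Improved blackbox identity test for depth-3 circuits.
{\em JACM}, 60(5), 2013. arXiv:1002.0145.

\bibitem[Zip79]{Zip79}
R.~Zippel.
Probabilistic algorithms for sparse polynomials.
In {\em Symbolic and Algebraic Computation}, pages 216--226, 1979.

\end{thebibliography}

\end{document}
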